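# Context Matching on Compressed Terms with a Fixed Number of Context Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singleton tree grammars (STGs) share both subterms and contexts, and can therefore represent terms of exponential size and height. Context matching with $k$ context variables is known to be polynomial for fixed $k$ when the terms are given as dags, and NP-complete for unbounded $k$ when they are given by STGs. We settle the case of STGs and fixed $k$. On an STG $G$, context matching with $k$ context variables and any number of first-order variables can be decided, and a compressed solution computed, in time $|G|^{O(k)}$. Under the Exponential Time Hypothesis the exponent is optimal up to a constant factor, even for uncompressed terms. The case $k=1$ shows that submatching of arbitrary nonlinear patterns on STG-compressed terms takes polynomial time.

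## 1. INTRODUCTION

Matching is the basic step in applying a rule to an expression: given a pattern $s$ and a ground term $t$, one looks for a substitution $\sigma$ with $\sigma(s)=t$. In *context matching* the pattern may also contain context variables, which range over terms with one hole. This makes it possible to search inside $t$. For example, $F(g(x,x))\doteq t$ is solvable exactly when a rewrite rule with left-hand side $g(x,x)$ applies somewhere in $t$. The equation $f(F(a),F(b))\doteq f(t_1,t_2)$ says that $t_2$ arises from $t_1$ by changing one $a$ into $b$. Context matching is NP-complete [Schmidt-Schauß and Schulz 1998]. On uncompressed terms it becomes polynomial when the number $k$ of context variables is fixed, because $t$ contains only quadratically many contexts.

Large terms are often stored in compressed form. Dags share subterms, and singleton tree grammars also share contexts [Busatto et al. 2008]. Gascón, Godoy and Schmidt-Schauß [2010] solved context matching on a dag $G$ in time $O(\mathrm{depth}(G)^{k+1}|G|^2\log|G|)$. They also proved NP-completeness for STGs when $k$ is unbounded, and proposed the case of STGs and fixed $k$ as further work. Their dag algorithm guesses the depth of each hole. For an STG this is one of exponentially many numbers.

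Later results concern $k=1$. *Submatching* is the equation $F(s)\doteq t$ with $s$ a first-order term. Schmidt-Schauß [2013] solved it on STGs in polynomial time when $s$ is linear, ground or a dag. For general $s$ his algorithm takes time $|G|^{O(r)}$, where $r$ is the number of repeated first-order variables. He also gave a polynomial algorithm for compressed words with letter variables that occur only once [Schmidt-Schauß 2012]. Creus et al. [2012] placed one-context unification with STGs in NP. We know of no earlier polynomial algorithm for context matching with STGs, even for $k=1$.

We show that context matching with STGs can be solved in time $|G|^{O(k)}$, with no restriction on the number of first-order variables or on the number of occurrences of any variable (Theorem 5.4). In particular, general submatching is polynomial (Corollary 5.5). Section 3 contains constructions on compressed words. Section 4, the main part, solves a matching problem for words with $k$ variables, and Section 5 reduces terms to words. Section 6 shows that the exponent cannot be $o(k)$ under the Exponential Time Hypothesis (Theorem 6.1).

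Several ingredients come from earlier work. The treatment of overlaps follows Karpinski et al. [1995] and Lifshits [2007], and the use of cuts follows Plandowski and Rytter [1998]. The scarcity of special factors goes back to Cassaigne [1996]. Lemma 3.3 is a variant of the suffixient sets of Depuydt et al. [2023], whose size is small by [Kempa and Kociumaka 2020]; we include a direct proof. Working through increasing scales and turning periodic blocks into linear equations are familiar from recompression [Jeż 2016]. The dyadic argument in Lemma 4.12 is that of Hayes and Larman [1983]. For terms we use heavy paths [Sleator and Tarjan 1983], the spine words of a grammar as in [Lohrey et al. 2015], and the joint context of Gascón et al. [2010].

## 2. PRELIMINARIES

Terms are built from function symbols of fixed arity, first-order variables and unary context variables. A *context* is a term with exactly one hole $[\cdot]$, and $C[u]$ is the result of filling the hole with $u$. Substitutions map first-order variables to terms and context variables to contexts, possibly empty. The size $|u|$ is the number of symbols of $u$. The *weight* of a context is its number of symbols other than the hole. A *letter* is a context $f(u_1,\dots,[\cdot],\dots,u_m)$, and the $u_j$ are its *side arguments*. Every ground context is a word of letters in a unique way.

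The *positions* of a word $w$ are the gaps $0,\dots,|w|$, and $w[i,j)$ is the factor between $i$ and $j$. An occurrence of a factor *contains* the positions between its endpoints, including these. We write $\mathrm{per}(w)$ for the least period, with $\mathrm{per}(\varepsilon)=0$. A nonempty word is *periodic* if $\mathrm{per}(w)\le |w|/2$. A *$q$-interval* of a word is a maximal interval of length at least $q$ whose factor has period $q$. Two distinct $q$-intervals overlap in fewer than $q$ letters.

We use the theorem of Fine and Wilf [1965]: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. It implies the first of the following facts, and the second is immediate.

**(W1)** If $Q$ occurs at two positions at distance $0<d\le |Q|/2$, then $q=\mathrm{per}(Q)$ divides $d$, and both occurrences lie in one $q$-interval.

**(W2)** Suppose that a $q$-interval contains the $q$ letters in front of an occurrence of $u$, and ends $g<|u|+2q$ letters after the start of $u$. Then $g<q$, or $g\ge|u|$, or $g$ is the length of the longest prefix of $u$ with period $q$. So $u$ and $q$ determine three numbers, one of which is within $2q$ of $g$. The mirror statement also holds.

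### 2.1 Compressed representation

*Definition* 2.1. A *singleton context-free grammar* is an acyclic context-free grammar with exactly one rule for each non-terminal. A word given by such a grammar is called *compressed*. A *singleton tree grammar (STG)* is defined likewise, with term non-terminals $A$, context non-terminals $C$, and rules of the forms
$$A\to\alpha(A_1,\dots,A_m),\qquad A\to CA',\qquad A\to A',$$
$$C\to[\cdot],\qquad C\to C_1C_2,\qquad C\to\alpha(A_1,\dots,C',\dots,A_m),$$
where $\alpha$ is a function symbol or a variable. The size $|G|$ is the total size of the rules.

*Definition* 2.2. An instance of *$k$-context matching with STGs* is an equation $s\doteq t$, where $s$ and $t$ are generated by an STG $G$, the term $t$ is ground, and $s$ has at most $k$ different context variables. A *solution* is a substitution $\sigma$ with $\sigma(s)=t$.

Several equations can be merged into one with a new function symbol. We assume $1\le k\le |G|$.

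The following are computable in polynomial time for compressed words: lengths, letter counts, factors, longest common prefixes and suffixes, least periods, and the first and last occurrence of one word in another [Karpinski et al. 1995; Lifshits 2007; Lohrey 2012]. Hence so is the $q$-interval around a given block of $q$ letters. For STGs, one can compute in polynomial time sizes and compressed preorder words, test equality, and solve first-order matching, including the substitution [Gascón et al. 2010, Theorems 2.9 and 7.3, Lemmas 2.10 and 4.1]. Finally, an integer point of a rational polyhedron in dimension $d$ can be found, if one exists, in time $d^{O(d)}$ times a polynomial [Kannan 1987].

### 2.2 Guesses

A *guess* is a choice from a list computed in polynomial time from the input and the earlier guesses. An object is *obtained* with $g$ guesses if some sequence of at most $g$ choices produces it. It is *guessable* if $g=O(1)$. Thus a guessable object belongs to a list computable in polynomial time.

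The data kept between guesses will have size bounded by one fixed polynomial, and no exponent hidden in the word "polynomial" depends on $k$. On inputs of size $n$, a procedure with $O(k)$ guesses can therefore be simulated in time $n^{O(k)}$. A branch is abandoned if an operation is undefined or the number of guesses is exceeded. Wrong guesses do no harm, since the final answer is verified.

## 3. CONSTRUCTIONS ON COMPRESSED WORDS

Throughout this section $T$ is a compressed word over an alphabet $\Gamma$.

LEMMA 3.1. *One can compute in polynomial time a set of positions of $T$, called* cuts, *such that the leftmost occurrence of every nonempty factor contains a cut. If the factor has length at least 2, the cut can be taken in its interior.*

PROOF. Put the grammar in Chomsky normal form. For each rule $A\to BC$, take the border between $B$ and $C$ in the leftmost occurrence of $A$. Add the start of the first occurrence of each letter. The lowest node of the derivation tree that covers the leftmost occurrence of a factor is the leftmost node with its label. □

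LEMMA 3.2. *Let a word $v$ occur in $T$ at $\theta$ and at $\theta'$, and let positions $j$ and $j'$ contained in these occurrences be given. Then $\theta'-\theta$ is guessable, or else $v$ has a period $q\le|v|/2$ such that the $q$-intervals around the two occurrences are guessable.*

PROOF. Put $g=(j'-\theta')-(j-\theta)$, so that $\theta'-\theta=j'-j-g$. The case $g=0$ is clear, and by symmetry we may assume $g>0$. Guess $h$ with $2^h\le g<2^{h+1}$. The word $Q=T[j,j+2^h)$ lies in the first occurrence of $v$, and its counterpart in the second starts at $j'-g$.

Guess an interval of length at most $|Q|/2$ containing $j'-g$. If only one occurrence of $Q$ starts there, we have $g$. Otherwise, by (W1), all these occurrences lie in one $q$-interval $I'$, where $q=\mathrm{per}(Q)\le|Q|/2$. Let $I$ be the $q$-interval around the occurrence of $Q$ at $j$.

If $v$ has period $q$, the second alternative holds. If not, the period of $Q$ breaks inside $v$ on some side. Then $\theta'-\theta$ is the difference of the endpoints of $I'$ and $I$ on that side. □

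A factor $v$ of $T$ is *right-special* if $va$ and $vb$ are factors for two distinct letters $a,b$. *Left-special* is defined symmetrically.

LEMMA 3.3. *One can compute in polynomial time a set $Z$ of positions such that every right-special factor has an occurrence ending in $Z$, and every left-special factor has an occurrence starting in $Z$.*

PROOF. Let $v\ne\varepsilon$ be right-special. In the leftmost occurrences of $va$ and $vb$, the two occurrences of $v$ contain cuts $j$ and $j'$. Guess these and apply Lemma 3.2. If we obtain the shift between the occurrences, the end of $v$ is the first position from $j$ on at which $T$ differs from its shift. Otherwise one of $va$ and $vb$ does not have period $q$, so $v$ ends where one of the two $q$-intervals ends. Let $Z$ consist of $0$ and all outcomes, together with those for the reversed word. □

LEMMA 3.4. *Let $\gamma$ be a compressed word over $\Gamma\cup\mathcal A$, where $\mathcal A$ is disjoint from $\Gamma$. One can list in polynomial time all factors of $T$ obtained from $\gamma$ by a map $\mathcal A\to\Gamma$.*

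PROOF. Consider, for any prefix of $\gamma$, the trie of those images of it that are factors of $T$. Two images first differ at the first occurrence of some symbol of $\mathcal A$, so the trie branches at no more than $|\mathcal A|$ depths. A branching node is right-special, so there are at most $|Z|$ of them at each depth. Hence the trie has at most $1+|\mathcal A||Z||\Gamma|$ leaves.

Now process the symbols of $\mathcal A$ in order of first occurrence. Extend each surviving partial map by all values for the next symbol. Keep those for which the image of $\gamma$, up to the following new symbol, is a factor of $T$. □

## 4. A PTIME ALGORITHM FOR WORD SYSTEMS WITH $k$ VARIABLES

The reduction in Section 5 produces a system of word equations that depends on an unknown solution. Only a list of possible equations can be computed. We therefore solve the word problem in the following form.

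*Definition* 4.1. Let $\Gamma$ be the disjoint union of $\Gamma_1$ and $\Gamma_0$. Let $\mathcal A$ be a set of *placeholders*, $X$ a set of $k$ variables, and $Y$ a set of further variables, of any size. A *line* is a word in $(\mathcal A\cup X)^*Y$, and a *target* is a word in $\Gamma_1^*\Gamma_0$. The *input* is a list of compressed lines and a list of compressed targets, of total size $n\ge k$.

A *system* over the input is a set of equations $\alpha\doteq w$ between listed lines and listed targets, together with a map $\kappa$ from its placeholders to $\Gamma_1$. A *solution* maps $X$ to $\Gamma_1^*$ and $Y$ to $\Gamma^*$, agrees with $\kappa$ on placeholders, and satisfies the equations.

Fix a solvable system. The algorithm sees only the input, and must obtain the values of some solution on $X$.

### 4.1 The intuition behind the algorithm

There are two reasons why a system can have very many solutions. The border between neighbouring variables can slide: in $x\,a\,y\doteq w$, every occurrence of $a$ gives a solution. Periodic values can be pumped against each other, as in $x^3y^5\doteq a^{N}$. We aim at a lexicographically least solution, in which neither operation can make progress, and find its values in order of increasing period.

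A border that cannot slide to the left is held in place by a mismatch, by a break in a period, or by the first occurrence of a word. Each of these can be guessed. The obstacle may, however, be reached only through a chain of $O(k)$ neighbouring variables. Paying for each member of such a chain at each of $k$ stages would cost $O(k^2)$ guesses. We avoid this as follows. If all occurrences of an end of a variable have the same surroundings, the chain passes through it for free. Otherwise the end can be fixed permanently, and we pay for it once.

### 4.2 Stages and links

Order the variables by their first occurrence in the concatenation of the lines of the system. Fix a solution $\sigma$ whose vector of lengths is lexicographically least. We guess which variables of $X$ are empty under $\sigma$ or absent from the system, and delete them. We keep the name $k$ for the number of remaining ones, and assume it is positive.

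It is convenient to pad the equations. Let $N$ exceed the length of every target, and take new letters $\#$ and $\natural$. Prefix each line with a new variable $\top$ of fixed value $\#\natural^N$. Replace each target $w$ by $\#\natural^Nw\natural^N$, and append $\natural^N$ to the value of each $y\in Y$. The values of $\top$ and of the variables in $Y$ now have least period greater than $N$. Let $T$ be the concatenation of all listed targets, padded in this way. Add their endpoints to the set $Z$ of Lemma 3.3.

Number $X$ as $x_1,\dots,x_k$ by nondecreasing $\mathrm{per}(\sigma(x))$. Among the variables of period $p$, those of length less than $8p$ come first. The others are grouped so that factors of the same infinite word $\rho^\omega$, with $|\rho|=p$, are consecutive. We guess this numbering.

At *stage* $i$ the values of $x_1,\dots,x_{i-1}$ have been found. The variables $x_i,\dots,x_k$, those in $Y$, and $\top$ are *active*. A *link* of stage $i$ is a factor $e=x\gamma y$ of a line of the system, where $x$ and $y$ are active and $\gamma$ contains no active variable. Its *middle* is $u_e=\sigma(\gamma)$.

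Links are guessable, since the leftmost occurrence of a link in a line extends from a cut to the nearest active variable on each side. At stage $i$, the length $|u_e|$ is computable from $e$, and $u_e$ is guessable by Lemma 3.4.

Each variable $x$ has a left end $x^-$ and a right end $x^+$. Let $\mathcal G_i$ be the bipartite multigraph that has an edge from $x^+$ to $y^-$ for each link $x\gamma y$ of stage $i$. It has at most $k+1$ right ends. Hence a simple path has at most $2k+2$ links, and at most $2k$ if it joins two right ends. The algorithm does not know $\mathcal G_i$, but it can afford to know the following part.

LEMMA 4.2. *With $O(k)$ guesses we obtain subgraphs $\mathcal B_i\subseteq\mathcal G_i$ for $1\le i\le k+1$, whose vertices we call* tracked, *with these properties.*

1. *The end $\top^+$ and both ends of every active variable of $X$ are tracked.*
2. *Tracked ends that are connected in $\mathcal G_i$ are connected in $\mathcal B_i$.*
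3. *Ends tracked at stage $i+1$ are tracked at stage $i$, and $O(k)$ ends are tracked at stage 1.*

PROOF. Let $\mathcal B_{k+1}$ be the single vertex $\top^+$. To pass from $i+1$ to $i$, add $x_i^-$ and $x_i^+$, and replace each link by the links of stage $i$ occurring in it. If the two new vertices were identified, all old connections would survive. So the number of components grows by at most two.

While two components are connected in $\mathcal G_i$, add a shortest path joining different components. Its inner vertices are untracked, hence left ends, so it has at most two links. Each addition lowers the number of components. There are therefore at most $2k$ additions altogether, and we guess their at most $4k$ links. The links of $\mathcal B_i$ are the links of stage $i$ that occur in the words guessed for stages $\ge i$. They are computable by Lemma 3.1. □

Fix a spanning forest of each $\mathcal B_i$. *The path* between two connected tracked ends is the one in this forest. The *route* from a right end to a link $e$ is the path to the right end of $e$, followed by $e$.

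### 4.3 Copies

Fix a stage $i$, and guess the power of two $\lambda$ with $\lambda\le\mathrm{per}(\sigma(x_i))<2\lambda$. A word is *coarse* if its least period is at least $\lambda$, and *fine* otherwise. A link is fine if its middle is fine. A word with a coarse factor is coarse, and the values of all active variables are coarse.

The *norm* $\|w\|$ is the largest number of disjoint coarse factors of $w$. It satisfies $\|ww'\|\le\|w\|+\|w'\|+1$. Two positions of $T$ are *near* if the factor between them has norm $O(k)$. The hidden constant is absolute in every use below.

The *core* of $x^+$ is the shortest coarse suffix of $\sigma(x)$, and the core of $x^-$ is its shortest coarse prefix. A core $r$ has norm 1 and length at least $\lambda$, and it is not periodic. Indeed, suppose $r$ has least period $p\le|r|/2$. Deleting its last-added letter leaves a word of length at least $2p-1$ with a period $q<\lambda\le p$. By the theorem of Fine and Wilf, $r$ would have period $\gcd(p,q)<\lambda$.

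A *step* to the right from a position of $T$ crosses the shortest coarse factor starting there. Steps to the left are symmetric. Steps are computable by binary search.

LEMMA 4.3. *Let $r$ be coarse and not periodic.*

(a) *From a position near an endpoint of an occurrence of $r$, a position contained in this occurrence is guessable.*

(b) *From such positions for two occurrences of $r$, the shift between the occurrences is guessable.*

PROOF. Take steps towards the occurrence. No step can jump over it, and $O(k)$ steps reach it. This proves (a), and (b) follows by Lemma 3.2. □

The *window* of a link $e$ from $x^+$ to $y^-$ is the word formed by the core of $x^+$, the middle $u_e$ and the core of $y^-$. A *copy* of $e$ is the position at which $u_e$ starts in some occurrence of the window in $T$. A copy of a right end is a position at which its core ends, and a copy of a left end is one at which its core starts. Thus a copy $\theta$ of $e$ gives copies $\theta$ of $x^+$ and $\theta+|u_e|$ of $y^-$.

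Each occurrence of an end in a line of the system splits the corresponding target into a left part and a right part. Take the longest common suffix of all these left parts and the longest common prefix of all these right parts. The end is *transparent* if both have norm at least $R=2k+3$, and *opaque* otherwise.

LEMMA 4.4. *Let $e_1,\dots,e_r$ be a given walk of fine links in $\mathcal G_i$, with $r\le 2k+2$, that passes through $M$ opaque inner vertices. Suppose we have a position near a copy $\theta$ of its first vertex. With $O(M+1)$ guesses we obtain, for suitable copies $\theta_j$ of the links $e_j$, all differences $\theta_j-\theta$ and a position near each $\theta_j$.*

PROOF. First let $M=0$. Fix an occurrence of $e_1$ in an equation with target $W$. Assign to the vertices of the walk positions of $W$, starting from this occurrence and adding or subtracting the lengths of the middles.

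We claim that $W$ shows the window of every $e_j$ at the assigned place. At the vertex shared by $e_1$ and $e_2$, the word $W$ agrees with the surroundings of any occurrence of $e_2$, on factors of norm at least $R$ on both sides. Moving to the other end of $e_2$ crosses a fine word, and lowers these norms by at most one. By transparency the remaining agreement carries over to any occurrence of $e_3$, and so on. The norms stay positive, so the agreement always covers the cores. This proves the claim.

The union of these windows is a factor of $T$ of norm $O(k)$. Its leftmost occurrence contains a cut, which we guess. This occurrence provides copies $\theta_j$ near the cut, with computable differences. Lemma 4.3(b), applied to the core of the first vertex, relates them to $\theta$.

In general, guess the $M$ opaque vertices, split the walk there, and treat the parts in turn. □

### 4.4 Locating a component

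LEMMA 4.5. *Let $K$ be a component of $\mathcal G_i$ without $\top^+$, and let $1\le d\le\lambda$. There are no words $\ell_\nu$, indexed by the left ends of $K$, such that every link $e$ of $K$, say from $x^+$ to $\nu$, satisfies $r\,u_e=u_e\,\ell_\nu$, where $r$ consists of the last $d$ letters of $\sigma(x)$.*

PROOF. Suppose there are. Delete $d$ letters at each right end of $K$, and prepend $\ell_\nu$ at each left end $\nu$. The images of all lines are unchanged, and the words $\ell_\nu$ lie in $\Gamma_1^*$. So we get a solution.

Consider the first occurrence of a link of $K$ in the concatenated lines, and let $x$ be its first variable. This is the first occurrence of $x$, the end $x^-$ is not in $K$, and no earlier variable is changed. Hence the first changed variable becomes shorter, contrary to the choice of $\sigma$. □

We refer to the operation excluded by this lemma as *sliding by $d$*.

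LEMMA 4.6. *Let $K$ be a component of $\mathcal G_i$ without $\top^+$, all of whose links are fine, and let $M$ be the number of its opaque tracked ends. A copy of any tracked end of $K$ can be obtained with $O(M+1)$ guesses.*

PROOF. Guess a link $e_0$ of $K$ with a longest middle $u$, and put $m=\max(1,|u|)$. Let $\theta$ be the copy of $e_0$ in the leftmost occurrence of its window. A cut near $\theta$ is guessable. By Lemma 4.4 it suffices to find $\theta$.

All routes below start at the right end of $e_0$. We apply Lemma 4.4 to a bounded number of them, and make $O(1)$ other guesses. We say that $\theta$ is *located up to $\mu$* if we have a number within $O(\mu)$ of it.

For $1\le q<\lambda$, call a link *$q$-regular* if its middle, extended by $q$ letters on both sides within its window, has period $q$.

*Claim. If $e_0$ is $q$-regular and we have the $q$-interval $I_0$ around its extended middle, then $\theta$ can be located up to $q$.*

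If all links of $K$ were $q$-regular, we could slide by $q$, taking for $\ell_{y^-}$ the first $q$ letters of $\sigma(y)$. So some route contains a link that is not $q$-regular. Guess its initial part $e_1,\dots,e_r$ up to the first such link, and apply Lemma 4.4.

For $j\ge1$, let $\nu_j$ be the end through which $e_j$ is entered, and consider the $q$ letters of its core next to this end. Let $I_j$ be the $q$-interval containing these letters in the copy of $e_j$. In the copy of $e_{j-1}$ they lie in $I_{j-1}$, by regularity. The core does not have period $q$, so one endpoint of $I_{j-1}$ lies in its interior. Translating this endpoint by the known shift between the two copies of $\nu_j$ gives an endpoint of $I_j$, and hence $I_j$.

Thus we can compute $I_r$. Since $e_r$ is not $q$-regular, (W2) lets us guess, up to $2q$, the distance from the copy of $\nu_r$ to the other endpoint of $I_r$. We know $\theta_r-\theta$, so the claim follows.

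*Step 1: locating $\theta$ up to $\lambda+m$.* By Lemma 4.3(a), guess a position in the core to the left of $\theta$, and take steps to the right. If one of the resulting positions lies in $J=[\theta-\lambda,\theta+|u|+\lambda]$, we are done. Otherwise $J$ lies strictly inside one step. That step without its last letter has a computable period $q<\lambda$. So $e_0$ is $q$-regular, its $q$-interval is computable, and the claim applies.

*Step 2: locating $\theta$ up to $D=(2k+1)m$.* By Step 1 we may assume $4D\le\lambda$. Let $g^+$ be the largest number $g\le\lambda$ such that, at each right end of $K$, the windows of all incident links agree on the $g$ letters after that end. Define $g^-$ in the same way, using the letters before the left ends.

If $g^+<\lambda$, we can obtain $\theta+g^+$ as follows. Guess two links whose windows differ after exactly $g^+$ letters, and apply Lemma 4.4 to their routes. This gives the shift between the two copies of their common end. Guess a position in one copy of its core, and compute the first mismatch to the right under this shift. Subtracting the known offset of that copy from $\theta$ gives $\theta+g^+$. In the same way we can obtain $\theta-g^-$ if $g^-<\lambda$. Hence we may assume $g^+,g^->D$.

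Next we obtain a position $b$ with
$$\theta-\min(g^-,\lambda/2)\ \le\ b\ \le\ \theta-D .$$
If $g^-\le\lambda/2$, take $b=\theta-g^-$. Otherwise guess $b\in[\theta-\lambda/2,\theta-\lambda/4]$ using Step 1. We show that the occurrence of $w=T[\theta-D,\theta+D)$ at $\theta-D$ is the first one starting at or after $b$. It then contains a cut of the suffix of $T$ that starts at $b$, which completes the step.

Suppose $w$ also occurs $d\ge1$ positions earlier, still at or after $b$. Then $D+d\le\min(g^-,\lambda/2)$. At each end $\nu$ of $K$, the windows of all incident links therefore agree at the offsets $-D-d\le h<D$ from $\nu$. Write $c_\nu(h)$ for the common letter.

At the right end of $e_0$ we have $c_\nu(h)=c_\nu(h-d)$ for $-D\le h<D$. Crossing a link shifts offsets by at most $m$. So after $l$ links the same identity holds for $-(D-lm)\le h<D-lm$. Every right end is reached within $2k$ links, so there it holds for $0\le h<m$. This says that every middle in $K$ occurs again $d$ positions to the left. We can thus slide by $d$, with $\ell_\nu=c_\nu(-d)\cdots c_\nu(-1)$, a contradiction.

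*Step 3: finding $\theta$.* By Step 2 we can guess an interval of length at most $m/2$ containing $\theta$. If $m=1$ we are done. Otherwise guess $u$. If only one occurrence of $u$ starts in the interval, we are done again.

In the remaining case, (W1) gives $\theta$ modulo $q=\mathrm{per}(u)$, and the $q$-interval around the occurrence of $u$ at $\theta$. Here $q<\lambda$, because $u$ is fine. Either this occurrence is within $q$ of an endpoint of the $q$-interval, or $e_0$ is $q$-regular and the claim applies. In both cases $\theta$ is located up to $q$, and its residue leaves $O(1)$ possibilities. □

### 4.5 Anchoring ends

A right end $x^+$ is *anchored* once we have a position of $T$ at which an occurrence of the whole word $\sigma(x)$ ends. A left end is anchored once we have a position at which such an occurrence starts. This notion does not involve $\lambda$, so an end stays anchored at later stages. The end $\top^+$ is anchored from the start.

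LEMMA 4.7. *At each stage we can anchor all opaque tracked ends, with $O(1)$ guesses for each end that was not anchored before. Afterwards a copy of any tracked end is guessable.*

PROOF. Call a tracked end a *source* if it is anchored or incident with a link that is not fine. We begin with two observations, stated for right ends. Left ends are symmetric.

First, a copy of a source is guessable. This is clear if it is anchored. Otherwise guess the coarse middle, and let $r$ be its shortest coarse prefix. Like a core, $r$ is not periodic, and we can compute an occurrence of it. The core of the source followed by $r$ is a factor of norm at most 3, and its leftmost occurrence contains a cut. Lemma 4.3(b) gives the position of $r$ in that occurrence, which is a copy of the source.

Second, from a copy of an opaque end $x^+$, a position that anchors it is guessable. If $\|\sigma(x)\|<R$, the leftmost occurrence of $\sigma(x)$ ends near a cut. Otherwise the longest common continuation $Q$ of the occurrences of $x$ has norm less than $R$. The word $\sigma(x)Q$ is right-special or a suffix of a target, so it has an occurrence ending in $Z$. In both cases an occurrence of $\sigma(x)$ ends near a guessable position. Lemma 4.3(b), applied to the core, gives its exact end.

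Now suppose a component has an opaque tracked end that is not anchored. If the component has a source, guess a source and such an end at least distance in the forest. By minimality, the links of the path between them are fine and its inner vertices are transparent. Lemma 4.4 and the two observations anchor the end with $O(1)$ guesses.

If the component has no source, Lemma 4.6 applies to it, and its $M\ge1$ opaque tracked ends are all unanchored. We anchor one of them with $O(M)$ guesses. This creates a source, and the other $M-1$ are then anchored as before.

Finally, assume that all opaque tracked ends are anchored, and let $\nu$ be tracked. If its component has a source, the path from the nearest source has fine links and transparent inner vertices, and we use Lemma 4.4. Otherwise we use Lemma 4.6 with $M=0$. □

From now on we assume that this anchoring has been done for the current stage.

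LEMMA 4.8. *If $|\sigma(x_i)|<8\,\mathrm{per}(\sigma(x_i))$, then $\sigma(x_i)$ is guessable.*

PROOF. The word has norm less than 16. The endpoints of its leftmost occurrence are therefore copies of $x_i^-$ and $x_i^+$ near a cut. Compare them, by Lemma 4.3(b), with the copies provided by Lemma 4.7. □

### 4.6 Periodic variables

Now let $|\sigma(x_i)|\ge 8p$, where $p=\mathrm{per}(\sigma(x_i))$. In the leftmost occurrence of $\sigma(x_i)$ there is a block of $4\lambda>2p$ letters next to a cut. This block has least period $p$. So we can guess a primitive word $\rho$ of length $p$ such that $\sigma(x_i)$ is a factor of $\rho^\omega$.

Let $X_\rho$ be the set of active variables whose values are factors of $\rho^\omega$. By our numbering, $X_\rho=\{x_i,\dots,x_{i'-1}\}$ for some $i'$, which we guess, and these values have length at least $8p$. We shall find all of them at once.

A *run* is a $p$-interval whose factor is a factor of $\rho^\omega$. Runs of length at least $2p$ are guessable as words. To see this, extend the run by one letter on each side, and take a cut in the interior of the leftmost occurrence. One of the two blocks of $p$ letters next to the cut belongs to the run.

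For an end $\nu$ of $\mathcal G_{i'}$, let $a_\nu$ be the length of the longest factor of $\rho^\omega$ at that end of the value. Call $\nu$ a *site* if $a_\nu\ge2p$. The sites and the variables of $X_\rho$ are the *items*. Their *exponents* are the positive integers
$$\xi_\nu=\lfloor a_\nu/p\rfloor-1\quad(\nu\text{ a site}),\qquad \xi_z=\lfloor|\sigma(z)|/p\rfloor\quad(z\in X_\rho).$$
The *segment* of an item is the block of $p\xi$ letters at that end of the value, or at the left end in the case of $z\in X_\rho$. It is the $\xi$-th power of a conjugate of $\rho$. The two segments of one variable are disjoint, since distinct runs overlap in fewer than $p$ letters.

Consider a tracked site or an end of a variable in $X_\rho$. The $2p$ letters at this end are guessable: they form a coarse word of norm at most 3, so we can argue as in Lemma 4.8. As $\rho$ is primitive, the first and last $p$ letters of a factor of $\rho^\omega$ determine its length modulo $p$. We guess the first and last $p$ letters of $\sigma(z)$ for every $z\in X_\rho$. It remains to find the exponents $\xi_z$.

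In an equation of the system, each occurrence of a segment lies in exactly one run. Such a run contains at most two occurrences of sites, and if it contains two, they are the ends of a link of $\mathcal G_{i'}$. Its *run equation* states that the exponents of all segment occurrences in the run sum to their actual total. A *displacement* is an integer vector $\delta$, indexed by the items, such that $\xi+\delta$ satisfies all run equations.

LEMMA 4.9. *The only displacement with $|\delta|\le\xi$ in every coordinate is zero.*

PROOF. Replace the exponents by $\xi+\delta$. Within a run, the factor from the first segment to the last remains a factor of $\rho^\omega$, starting at the same place in $\rho$ and of the same length. So it is unchanged. These factors are disjoint for different runs. Hence both $\xi+\delta$ and $\xi-\delta$ give solutions.

Suppose $\delta\neq0$. Let $x$ be the first variable, in order of first occurrence, that carries an item with nonzero displacement. If $x^-$ is a site, consider its run at the first occurrence of $x$. All other segments in that run belong to earlier variables, so $\delta_{x^-}=0$. Thus exactly one item of $x$ is displaced, and the length of $x$ changes. One of the two solutions is lexicographically smaller than $\sigma$. □

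LEMMA 4.10. *Every run equation is guessable.*

PROOF. Let $I$ be the run, and suppose first that it contains variables of $X_\rho$. Let $\beta$ be the factor of the line from the first of them to the last, and let $e$ and $e'$ be the links of stage $i$ just before and after $\beta$.

Whether a link joins two variables of $X_\rho$ within one run depends only on the link. The links inside $\beta$ do so, while $e$ and $e'$ do not. Hence neither $e$ nor $e'$ occurs inside $\beta$. Take a cut in the interior of the leftmost occurrence, in the line, of the factor formed by $e$, $\beta$ and $e'$. There $e$ is one of the last two occurrences of $e$ that start before the cut, and $e'$ is one of the first two occurrences of $e'$ that end after it. So $\beta$ is guessable.

On each side of $\beta$ there are two possibilities. The run may cover the adjacent middle and a site $\nu$, which contributes the length of the middle plus $a_\nu$. Otherwise it extends less than $2p$ letters beyond that middle, and (W2) lets us guess its contribution up to $2p$. If $I$ contains no variable of $X_\rho$, the same two possibilities apply to the link next to one of its sites.

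In all cases we can guess the sites in $I$, the number $c_z$ of occurrences of each $z\in X_\rho$ in $I$, and an integer $c$ with
$$|I|=\sum_{\nu\text{ in }I}a_\nu+\sum_z c_z|\sigma(z)|+c+O(p).$$
Now $|I|$ is guessable, $a_\nu=p\xi_\nu+O(p)$, and $|\sigma(z)|-p\xi_z$ is known exactly. This determines $\sum_\nu\xi_\nu+\sum_zc_z\xi_z$ up to $O(1)$. □

Call a site *uniform* if all runs containing occurrences of its segment have the same length. The *parameters* are the variables of $X_\rho$, together with those sites tracked in $\mathcal B_{i'}$ that are neither uniform nor anchored. Let $d$ be their number. We guess them, and write $\eta\in\mathbb Z^d$ for the vector of their exponents.

LEMMA 4.11. *For every item $\nu$, an affine function $f_\nu$ with integer coefficients and $f_\nu(\eta)=\xi_\nu$ is guessable. For a parameter it is the corresponding coordinate.*

PROOF. Call a site *basic* if it is a parameter, is anchored, or lies in some run without a second site. The statement is clear for parameters. For an anchored site, $a_\nu$ is computable. In the third case we use Lemma 4.10.

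Let $\nu$ be a site that is tracked in $\mathcal B_{i'}$ and not basic. It is uniform, and every link of $\mathcal G_{i'}$ at $\nu$ leads, within one run, to another site.

Its tree in the spanning forest of $\mathcal B_{i'}$ contains a basic site. Otherwise all vertices of the tree would be non-basic sites. Every link of the component of $\mathcal G_{i'}$ has its right end in this tree, so every such link would join two sites within one run. Putting $+1$ on the right ends of the component, $-1$ on its left ends and $0$ elsewhere would give a displacement, contrary to Lemma 4.9.

Guess the path $\nu=\nu_0,\dots,\nu_r$ to a nearest basic site, with links $e_1,\dots,e_r$. Its inner vertices are uniform sites, so the runs through all these links have the same length $L$, which is guessable. Thus
$$a_{\nu_{j-1}}+|u_{e_j}|+a_{\nu_j}=L\qquad(1\le j\le r).$$
Each $|u_{e_j}|$ is a computable affine function of the lengths $|\sigma(z)|$ with $z\in X_\rho$. The alternating sum of these equations eliminates the inner vertices. As in Lemma 4.10, we get $\xi_\nu=\pm\xi_{\nu_r}+\sum_zc_z\xi_z+c$, with computable $c_z$ and guessable $c$.

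Finally, an untracked site that is not basic shares a run with a right end, which is tracked. One more use of Lemma 4.10 covers this case. □

LEMMA 4.12. *At the cost of $O(d)$ guesses and $n^{O(d)}$ further time, we obtain the values of all variables in $X_\rho$ and anchor all sites that are parameters.*

PROOF. Compute a polynomial list of affine functions that includes every $f_\nu$. Form the hyperplanes $f=2^j$ in $\mathbb R^d$, for $f$ in this list and $0\le j\le\lceil\log_2N\rceil$. A run equation involves at most two sites. So, by Lemmas 4.10 and 4.11, we can add polynomially many hyperplanes that include every nontrivial run equation with the functions $f_\nu$ substituted for the exponents.

An arrangement of $H$ hyperplanes has $H^{O(d)}$ faces. They can be listed in time $n^{O(d)}$ by inserting the hyperplanes one at a time and using linear programming. Guess the face containing $\eta$; this counts as $O(d)$ guesses. Find an integer point $\eta'$ in it by Kannan's algorithm, which takes time $n^{O(d)}$ because $d=O(n)$.

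Put $\delta_\nu=f_\nu(\eta')-\xi_\nu$. The run equations hold on the whole face, so $\delta$ is a displacement. The numbers $f_\nu(\eta')$ and $\xi_\nu$ are the same power of two, or lie between the same two consecutive powers. So $|\delta_\nu|\le\xi_\nu$, and Lemma 4.9 gives $\eta'=\eta$. This determines the values on $X_\rho$.

Let $x^+$ be a site that is a parameter; left ends are symmetric. Guess the last $p$ letters of $\sigma(x)$ and a shortest run containing this site, say of length $L$. These give $a_{x^+}$ modulo $p$, and $\eta$ then gives $a_{x^+}$. The site is not uniform, so $\sigma(x)$ followed by the remaining $L-a_{x^+}$ letters of this run is right-special. It ends at some $j\in Z$, and the position $j-(L-a_{x^+})$ anchors $x^+$. □

### 4.7 Complexity of the algorithm

```
Guess the empty variables, the numbering of X and the tracked links.
i := 1
While i <= k do:
   Guess lambda, and anchor the opaque tracked ends     (Lemma 4.7)
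   Guess whether x_i is shorter than 8 times its period.
   If so,  find x_i and set i := i+1                    (Lemma 4.8)
   Else    find x_i, ..., x_{i'-1} and set i := i'      (Lemma 4.12)
EndWhile
Output the values found.
```

Fig. 1. The algorithm for word systems.

The preparation takes $O(k)$ guesses. Each pass through the loop takes $O(1)$ guesses for each variable found and for each end newly anchored. By Lemma 4.2, only $O(k)$ ends are ever tracked, and each is anchored at most once. So there are $O(k)$ guesses in total. Values are stored as pairs of positions of $T$, so the data do not grow from stage to stage. We have proved:

THEOREM 4.13. *From an input as in Definition 4.1 one can compute, in time $n^{O(k)}$, a list of $k$-tuples of factors of the targets with the following property. Every solvable system over the input has a solution whose values on $X$ form a tuple of the list.*

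## 5. $k$-CONTEXT MATCHING WITH STGS

### 5.1 Nodes and heavy words

Read $F([\cdot])$ as an additional letter. Every context non-terminal then generates a compressed word over at most $|G|$ letters, whose side arguments are term non-terminals. For each rule $A\to CA'$, split the word of $C$ just before and just after the last occurrence of each letter.

This gives, in polynomial time, an acyclic family of *nodes* that includes the term non-terminals. We identify a node with the term it generates. Each node has one of the following definitions:

1. $v=y$, with exactly one such node for each first-order variable $y$;
2. $v=f(v_1,\dots,v_m)$, where $f$ is a function symbol and the $v_j$ are nodes;
3. $v=\beta[v']$, where $v'$ is a node, $\beta$ is a possibly empty compressed word of letters, and every letter of $\beta$ other than a context variable occurs again in $v'$.

Given a preorder index in a ground term, we can compute the subterm there and the context above it. It suffices to descend through the nodes and find the exit from each $\beta$ by binary search.

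An argument $u$ of a ground term $a[u]$, where $a$ is a letter, is *heavy* if $|u|$ exceeds the weight of $a$. Otherwise it is *light*. We apply the same words to this occurrence of $a$. A term has at most one heavy argument, and it is *balanced* if it has none.

A heavy letter stays heavy when the term below it grows. A path in $t$ has at most $\log_2|t|$ light letters. In a node of type 3, every letter of $\beta$ other than a context variable is heavy under every ground substitution, because it occurs again below.

Let $\mathcal L$ be the set of terms generated by the nodes that $t$ uses. Every other subterm of $t$ starts strictly inside some $\beta$, so it is a heavy argument and has a heavy argument. Hence $\mathcal L$ contains $t$, all light arguments in $t$, and all balanced subterms.

Let $\Gamma_1$ be the set of letters that are heavy somewhere in $t$, and $\Gamma_0$ the set of balanced subterms of $t$. Both have polynomial size, and can be computed using equality tests. Following heavy arguments writes each subterm $u$ as a word $h(u)\in\Gamma_1^*\Gamma_0$, its *heavy word*. Conversely, words in $\Gamma_1^*$ denote contexts, and words in $\Gamma_1^*\Gamma_0$ denote terms.

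The nodes give compressed words $h(u)$ for all $u\in\mathcal L$. The heavy word of any subterm of $t$ is a suffix of one of these. In this section $T$ is their concatenation, and $Z$ is the set of Lemma 3.3 for $T$.

### 5.2 Heavy solutions

A solution $\sigma$ is *heavy* if, for every subterm $F(r)$ of $s$, all letters of $\sigma(F)$ are heavy in $\sigma(F(r))$. We show that it is enough to look for heavy solutions.

For $v\in\mathcal L$, let $\mathcal P(v)$ be the set of words $E\in\Gamma_1^*$ that are factors of $T$ and satisfy $v=E[v_1]$ for some term $v_1$. Let $\mathcal E(v)$ consist of the empty word and those members of $\mathcal P(v)$ whose last letter is light in $v$.

LEMMA 5.1. *The set $\mathcal E(v)$ is computable in polynomial time.*

PROOF. The set $\mathcal P(v)$ is closed under prefixes, so it forms a trie. Suppose it contains $Ea$ and $Eb$ with $a\ne b$, and let $v=E[v_1]$. The letters $a$ and $b$ have their holes at different arguments of $v_1$. Together they determine $v_1$, and hence the weight of $E$. Since $E$ is right-special, it is determined by its weight and a position in $Z$.

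The trie therefore has at most $|\Gamma_1|^2|Z|$ branching nodes, and polynomially many leaves. Each branch has at most $\log_2|t|$ light letters, so $\mathcal E(v)$ has polynomial size.

Every nonempty member of $\mathcal E(v)$ has the form $EE'a$, where $E\in\mathcal E(v)$, $v=E[v_1]$, $E'$ is a prefix of $h(v_1)$, and $v_1=E'a[v_2]$ with $v_1,v_2\in\mathcal L$. Given $E$, $a$ and $v_2$, the prefix $E'$ is determined by its weight. Starting from the empty word, we generate these candidates, test them, and store the members as factors of $T$. □

LEMMA 5.2. *If $s\doteq t$ is solvable, then with $O(k)$ guesses we obtain an instance $s^*$ of $s$, with an STG of polynomial size and at most $2k$ context variables, such that $s^*\doteq t$ has a heavy solution.*

PROOF. Let $\sigma$ be a solution, let $F$ occur in $s$, and put $C=\sigma(F)$. Let $U$ be the set of terms $\sigma(r)$ for which $F(r)$ is a subterm of $s$. Choose $u\in U$ of least size. If all letters of $C$ are heavy in $C[u]$, leave $F$ unchanged.

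Otherwise write $C=C_1\,a\,D\,C_2$, where $a$ is the first letter that is light in $C[u]$ and $aD$ ends with the last such letter. The terms $v=C_2[u]$ and $v'=D[v]$ are light arguments, so we can guess them from $\mathcal L$. Guess the function symbol $f$ of $a$ and the place of its hole. Replace $F$ by
$$F_1\ f(y_1,\dots,[\cdot],\dots,y_m)\ D^*\ F_2 ,$$
with new variables $F_1,F_2,y_1,\dots,y_m$. Here $D^*$ is a ground context with $D^*C_2[u']=DC_2[u']$ for all $u'\in U$.

Map $F_1$ to $C_1$, $F_2$ to $C_2$, and the $y_j$ to the side arguments of $a$. When this is done for all context variables, every old subterm keeps its value. The resulting solution is heavy, because $u$ was smallest. It remains to show that a suitable $D^*$ is guessable.

If $U=\{u\}$, any context with $D^*[v]=v'$ will do, and we find one by matching preorder words. Otherwise take $u'\in U\setminus\{u\}$ and put $w=C_2[u']$. Then $w\ne v$, $|w|\ge|v|$, and $D[w]$ is a subterm of $t$. We guess $D$ itself. If all its letters are heavy in $D[w]$, then $D\in\mathcal E(v')$, and Lemma 5.1 applies.

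If not, write $D=D_1bD_2$, where $b$ is the first letter that is light in $D[w]$. It is also light in $D[v]$. So the distinct terms $v_2=D_2[v]$ and $w_2=D_2[w]$ lie in $\mathcal L$, and we guess them. We recover the three parts of $D$ separately.

*The context $D_2$.* The first difference between $v_2$ and $w_2$ in preorder lies at or below the hole of $D_2$. The hole is the unique position on the path to this difference whose subterm in $v_2$ has size $|v|$.

*The letter $b$.* It suffices to guess the term $b[v_2]$ and the place of the hole. If this term is balanced, it lies in $\mathcal L$. Otherwise it is $a'[z]$, where $a'\in\Gamma_1$ and the heavy argument $z$ is a side argument of $b$. If $z$ is light in $b[w_2]$, then $z\in\mathcal L$. If $z$ is heavy there, then $b[w_2]=a''[z]$ with $a''\ne a'$. In that case $h(z)$ is the longest common suffix of two words $h(u_1)$ and $h(u_2)$ with $u_1,u_2\in\mathcal L$. So $b[v_2]$ is guessable in every case.

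*The context $D_1$.* It belongs to $\mathcal P(v')$. Hence $D_1=EE'$, where $E\in\mathcal E(v')$, $v'=E[v_1]$, and $E'$ is a prefix of $h(v_1)$. Guess $E$. Then $E'$ is determined by its weight $|v_1|-|b[v_2]|$. □

### 5.3 Reduction to word systems

Consider the nodes used by the pattern $s$, and join them by arcs as follows. A node $v=f(v_1,\dots,v_m)$ has an arc to each $v_j$, labelled with the letter $f(v_1,\dots,[\cdot],\dots,v_m)$ that has its hole at $j$. A node $v=\beta[v']$ has an arc labelled $\beta$ to $v'$, and unlabelled arcs to the side arguments of the letters of $\beta$.

We form an input as in Definition 4.1. The placeholders are the letters of the pattern other than context variables. The set $X$ consists of the context variables, and $Y$ has one variable $y_v$ for each node $v$. The targets are the words $h(u)$ with $u\in\mathcal L$.

The lines come from pairs of nodes $r,v$ such that there is exactly one path from $r$ to $v$, possibly empty, and all its arcs are labelled. Let $\pi$ be the concatenation of its labels. We list $\pi y_v$, and we list $\pi\beta y_{v'}$ for each arc from $v$ to $v'$ with label $\beta$. This input is computable in polynomial time.

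LEMMA 5.3. *If $s\doteq t$ has a heavy solution, then there is a solvable system over this input such that, for each of its solutions $\tau$, the contexts $\tau(F)$ extend to a solution of $s\doteq t$.*

PROOF. Let $\sigma$ be a heavy solution. Call an arc *heavy* if it is the labelled arc of a node of type 3, or leads from a node of type 2 to an argument that is heavy under $\sigma$. At most one heavy arc leaves each node. For a heavy arc from $v$ to $v'$ with label $\beta$ we have
$$h(\sigma(v))=\sigma(\beta)\,h(\sigma(v')),\qquad \sigma(\beta)\in\Gamma_1^* .$$

Call $v$ a *top* if $\sigma(v)\in\mathcal L$. The node $s$ is a top. Every arc that is not heavy leads to a light argument, and hence to a top.

For each node $v$, choose a top $r(v)$ from which $v$ is reachable, as late as possible in a topological order. If $v$ is a top, then $r(v)=v$. No path from $r(v)$ to $v$ meets another top, so all its arcs are heavy. There is therefore only one such path. Let $\pi_v$ be its label.

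The system maps each of its placeholders $a$ to $\sigma(a)$. For each node $v$ it has the equation
$$\pi_v\,y_v\doteq h(\sigma(r(v))),$$
and, if a heavy arc with label $\beta$ leads from $v$ to $v'$, also the equation
$$\pi_v\,\beta\,y_{v'}\doteq h(\sigma(r(v))).$$
It is solved by $F\mapsto\sigma(F)$ and $y_v\mapsto h(\sigma(v))$.

Let $\tau$ be any solution. Each $\tau(y_v)$ lies in $\Gamma_1^*\Gamma_0$, and so denotes a term. The equations give $\tau(y_v)=h(\sigma(v))$ for tops, and $\tau(y_v)=\tau(\beta)\tau(y_{v'})$ for heavy arcs. Let $\sigma'$ map each context variable $F$ to $\tau(F)$, and each first-order variable to the term denoted by $\tau(y_v)$, where $v$ is its node.

We show by induction that $\tau(y_v)$ denotes $\sigma'(v)$ for every node $v$. In particular this gives $\sigma'(v)=\sigma(v)$ for tops. For a first-order variable the statement holds by definition. Suppose $v$ has a heavy arc with label $\beta$. The side arguments of the letters of $\beta$ are tops, so $\sigma'$ and $\sigma$ agree on them. Thus $\tau(\beta)$ denotes $\sigma'(\beta)$, and the statement passes from $v'$ to $v$. In the remaining case $v$ has type 2 and $\sigma(v)$ is balanced. Then $v$ and all its arguments are tops, and the statement holds again.

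Since $s$ is a top, $\sigma'(s)=\sigma(s)=t$. □

### 5.4 A polynomial time algorithm for $k$-context matching with STGs

THEOREM 5.4. *Context matching with $k\ge1$ context variables and any number of first-order variables, on terms given by an STG $G$, can be decided in deterministic time $|G|^{O(k)}$. If the instance is solvable, an STG for a solution is computed within the same bound.*

PROOF. Try all outcomes $s^*$ of Lemma 5.2. For each, build the input of Section 5.3 and compute the list of Theorem 4.13, with at most $2k$ variables in $X$. Substitute each tuple of the list that consists of contexts into $s^*$, and run first-order matching against $t$.

Any success gives a solution of $s\doteq t$, because $s^*$ is an instance of $s$. If $s\doteq t$ is solvable, then Lemmas 5.2 and 5.3 and Theorem 4.13 show that some attempt succeeds. There are $|G|^{O(k)}$ attempts, each on a grammar of polynomial size. □

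Applying the theorem to $F(s)\doteq t$ gives the following.

COROLLARY 5.5. *Given STGs for an arbitrary first-order term $s$ and a ground term $t$, one can decide in polynomial time whether some instance of $s$ is a subterm of $t$. If so, one can compute such an instance and the context around it.*

COROLLARY 5.6. *Let a compressed pattern contain $k\ge1$ variables ranging over words and any number of variables ranging over single letters. Whether it matches a compressed word can be decided in time $n^{O(k)}$, where $n$ is the total size of the grammars.*

PROOF. Encode a letter or letter variable $a$ as $g(a,[\cdot])$, and a word variable as a context variable. Close both sides with a new constant. This constant occurs only once in the target, so all holes lie on the path leading to it. Solutions of the two problems therefore correspond. □

## 6. A LOWER BOUND FOR THE EXPONENT

By the sparsification lemma, the Exponential Time Hypothesis implies that there is $\delta>0$ such that 3-SAT with $m$ clauses cannot be solved in time $O(2^{\delta m})$ [Impagliazzo et al. 2001].

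THEOREM 6.1. *Under the Exponential Time Hypothesis there is $\gamma>0$ such that, for every $k\ge1$, $k$-context matching on uncompressed terms of size $n$ cannot be solved in time $O(n^{\gamma k})$.*

PROOF. Fix $k$, and split the clauses into $k$ groups of at most $\lceil m/k\rceil$ clauses. Treat the Boolean variables as first-order variables. If group $j$ contains $y_1,\dots,y_r$, put
$$s_j=e(g(y_1,g(y_2,\dots g(y_r,\mathit{nil})\dots))).$$
Let $t_j$ be a list, built with $g$ and $\mathit{nil}$, of the instances of $s_j$ under all assignments of the constants $0,1$ that satisfy the group.

The symbol $e$ occurs only at the roots of these instances. So the equations $F_j(s_j)\doteq t_j$, for $1\le j\le k$, have a common solution exactly when the formula is satisfiable. They have size $O(m\,2^{3m/k})$ and can be written down in time $2^{3m/k}m^{O(1)}$.

An algorithm with running time $O(n^{\gamma k})$ must read its input, so we may assume $\gamma k\ge1$. It would then solve 3-SAT in time $2^{3\gamma m}m^{O(1)}$. Take $\gamma=\delta/4$. □

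## 7. CONCLUSION AND FURTHER WORK

For every fixed number of context variables, context matching stays polynomial when dags are replaced by STGs. The exponent grows linearly with the number of context variables, and under the Exponential Time Hypothesis it must do so even without compression. Repeated first-order variables add no hardness, which settles the complexity of compressed submatching.

We have not tried to optimize the constant in the exponent, and on dags the algorithm of Gascón et al. [2010] remains preferable. That algorithm also describes all solutions, whereas ours returns one. It would be interesting to know whether the solutions on STGs can be counted in polynomial time for fixed $k$, and whether our methods extend to variables with several holes.
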